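# Metric completions for regular rings and for hereditary categories of arbitrary representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Neeman's completion with respect to every good metric for two classes of bounded derived categories. The first comes from regular commutative noetherian rings of finite Krull dimension. The second comes from noetherian Ext-finite hereditary categories whose Euler form has finite rank. It includes all finite dimensional hereditary algebras, all weighted projective lines and all smooth projective curves. In each case the completion is an explicit thick subcategory of a Verdier quotient.

## 1. Introduction

Let $\mathcal S$ be an essentially small triangulated category. A *good metric* $\mathcal M=(B_n)_{n\ge1}$ is a sequence of extension-closed full subcategories containing $0$ such that $B_{n+1}[i]\subseteq B_n$ for $|i|\le1$. It is *additive* if every $B_n$ is closed under direct summands. A sequence $E_1\to E_2\to\cdots$ is *Cauchy* if, for each $n$, the cone of $E_j\to E_m$ lies in $B_n$ for all $m\ge j\gg0$. It suffices to check this for $m=j+1$. By the *colimit* of a sequence in $\mathcal S$ we mean the functor $\varinjlim\operatorname{Hom}(-,E_j)$.

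The *completion* $\mathfrak S_{\mathcal M}(\mathcal S)\subseteq\operatorname{Mod}\mathcal S$ consists of the colimits of Cauchy sequences that vanish on some $B_n$. Neeman [N2, N3] proved that it is triangulated. Its distinguished triangles are the colimits of Cauchy sequences of distinguished triangles.

Let $\widehat B_n$ be the closure of $B_n$ under direct summands. Then $(\widehat B_n)$ is an additive good metric, and $\mathcal B=\bigcap_n\widehat B_n$ is thick. Throughout, "countable" includes finite.

### Previous results

The best known classifications in the settings of this paper are due to Matoušek.

* For a representation-finite hereditary algebra, the completion of the bounded derived category is $\mathcal B^\perp$ [M1].
* For additive metrics over a Dedekind domain, or over a connected tame hereditary algebra over an algebraically closed field, there is a dichotomy [M2, Theorem 1.1]. The completion is either the bounded derived category of the universal localisation at $\mathcal B$, or the torsion (respectively regular) part of $\mathcal B^\perp\subseteq\mathcal S$.
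* The recent paper [M3] extends this dichotomy, again for additive metrics, to weighted projective lines of domestic or tubular type. It also proves that the completion for a *constant* metric $B_n=\mathcal B$ always embeds in $\mathcal S/\mathcal B$. This embedding is an equivalence if $\mathcal S$ is Hom-finite and $\mathcal B$ is countably generated.

### New results

We extend both halves of [M2, Theorem 1.1], and the classification in [M3]. We remove the restrictions to dimension one, to tame type, to algebraically closed fields and to additive metrics.

For a specialisation closed subset $V\subseteq\operatorname{Spec}R$, let $\mathcal S_V\subseteq D^b(\operatorname{mod}R)$ consist of the complexes with cohomology supported in $V$.

**Theorem A.** *Let $R$ be a regular commutative noetherian ring of finite Krull dimension, and let $\mathcal M$ be any good metric on $\mathcal S=D^b(\operatorname{mod}R)$. Put*
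$$Z_n=\bigcup_{C\in B_n}\operatorname{Supp}H^0(C),\qquad Z=\bigcap_nZ_n .$$
*Let $Z^+$ be the set of primes $\mathfrak p$ such that*

1. *$V(\mathfrak p)\cap Z_n=V(\mathfrak p)\cap Z$ for $n\gg0$, and*
2. *$V(\mathfrak p)\cap Z$ is a countable union of closed sets.*

*Then $\mathcal B=\mathcal S_Z$, and there is a triangle equivalence $\mathfrak S_{\mathcal M}(\mathcal S)\simeq\mathcal S_{Z^+}/\mathcal S_Z$.*

For the second theorem, let $k$ be any field and let $\mathcal H$ be an essentially small $k$-linear abelian category. Write $\operatorname{Ext}=\operatorname{Ext}^1$. We assume:

**(H)** Every object is noetherian, $\operatorname{Ext}^2=0$, and all Hom and Ext spaces are finite dimensional. The Euler form $\langle Y,X\rangle=\dim\operatorname{Hom}(Y,X)-\dim\operatorname{Ext}(Y,X)$ has finite rank: the functions $\langle-,X\rangle$ span a finite dimensional $\mathbb Q$-vector space.

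This holds for $\operatorname{mod}A$ with $A$ any finite dimensional hereditary algebra, and for the finite dimensional representations of any finite quiver. It also holds for coherent sheaves on any weighted projective line or smooth projective curve.

Let $\mathcal V\subseteq\mathcal H$ be *wide*, that is, closed under kernels, cokernels and extensions. For $X\in\mathcal H$, let $\Gamma_{\mathcal V}(X)$ be the set of isomorphism classes of simple objects $S$ of the abelian category $\mathcal V$ for which there are simple objects $S_1,\dots,S_t=S$ of $\mathcal V$ with
$$\operatorname{Ext}(S_1,X)\ne0,\qquad\operatorname{Ext}(S_{i+1},S_i)\neq0\quad(1\le i<t).$$
If $\operatorname{Hom}(\mathcal V,X)=0$, this set can be read off from the Euler form.

**Theorem B.** *Let $\mathcal H$ satisfy (H), and let $\mathcal M$ be any good metric on $\mathcal S=D^b(\mathcal H)$. Let $\mathcal W_n$ be the wide subcategory generated by $\mathcal H\cap\widehat B_n$, and put $\mathcal W=\bigcap_n\mathcal W_n$. Call $X\in\mathcal H$ admissible if, for some $n$,*

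1. *$\operatorname{Hom}(\mathcal W_n,X)=0$, and*
2. *$\Gamma_{\mathcal W_n}(X)$ is countable and contained in $\mathcal W$.*

*Then $\mathcal B$ consists of the complexes with cohomology in $\mathcal W$. The completion $\mathfrak S_{\mathcal M}(\mathcal S)$ is triangle equivalent to the full subcategory of $\mathcal S/\mathcal B$ of objects isomorphic to finite direct sums of shifts of admissible objects.*

Every descending chain of specialisation closed sets, or of wide subcategories, occurs in these theorems: take the corresponding thick subcategories as the $B_n$. So the theorems list all completions.

**Corollary C.** *In both settings, for every good metric:*

1. *the completion is triangle equivalent to a thick subcategory of $\mathcal S/\mathcal B$;*
2. *each of its objects is the colimit of a sequence with all cones in $\bigcap_nB_n$;*
3. *$(B_n)$ and $(\widehat B_n)$ have the same completion.*

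Section 5 shows that the earlier dichotomy fails for the affine plane, for a wild algebra and for curves of genus at least two. It also shows that Corollary C(2) fails for perfect complexes over every singular ring, for an algebra of global dimension two, and for a hereditary category with Euler form of infinite rank.

The main new tools are a uniform version of the Hopkins–Neeman theorem (Lemma 3.1) and a numerical rigidity statement (Proposition 4.3). The earlier classifications are not used.

## 2. Sequences with cones in $\mathcal B$

In this section $\mathcal S$ is linear over a commutative noetherian ring, with finitely generated Hom modules. For a thick subcategory $\mathcal C$, put
$$L_{\mathcal C}X=\operatorname{Hom}_{\mathcal S/\mathcal C}(-,X)|_{\mathcal S},\qquad L=L_{\mathcal B}.$$
The functor $L_{\mathcal C}:\mathcal S/\mathcal C\to\operatorname{Mod}\mathcal S$ is fully faithful. This follows from Yoneda's lemma, because naturality for the morphisms of $\mathcal S$ implies naturality for fractions.

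The next lemma is standard; compare [N2], [M2, §4] and [M3].

**Lemma 2.1.**

(a) *If $X_1\to X_2\to\cdots$ has cones in $\mathcal C$ and its colimit $F$ vanishes on $\mathcal C$, then the natural map $F\to L_{\mathcal C}X_1$ is an isomorphism.*

(b) *If $\mathcal C$ is generated by countably many objects, every object of $\mathcal S$ is the first term of such a sequence.*

(c) *Let $F$ be the colimit of $(E_j)$, and suppose that the cone of $E_j\to E_{j+1}$ lies in $B_{s+1}$ for $j\ge j_0$. If $G$ is cohomological and vanishes on $B_s$, then $\operatorname{Hom}(F,G)\cong G(E_{j_0})$.*

*Proof.* (a) We have $\operatorname{Hom}_{\mathcal S/\mathcal C}(Y,X_j)=\varinjlim\operatorname{Hom}(Y',X_j)$, over the maps $Y'\to Y$ with cone in $\mathcal C$. Take the colimit over $j$, and use that $F$ inverts these maps.

(b) List the shifts of the generators as $G_1,G_2,\dots$, each occurring infinitely often. Let $X_{j+1}$ be the cone of a map $G_j^{m_j}\to X_j$ whose components generate $\operatorname{Hom}(G_j,X_j)$. The colimit vanishes on all $G_j$, hence on $\mathcal C$.

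(c) We have $\operatorname{Hom}(F,G)=\varprojlim G(E_j)$, and the transition maps are bijective for $j\ge j_0$. ∎

Call $X\in\mathcal S$ *resolvable* if it is the first term of a sequence with cones in $\mathcal B$ whose colimit vanishes on some $B_n$. That colimit vanishes on $\widehat B_n\supseteq\mathcal B$, so it is $LX$. Shifts and finite sums of resolvable objects are resolvable. Let $\mathcal K\subseteq\mathcal S/\mathcal B$ consist of the objects isomorphic to resolvable ones.

**Proposition 2.2.**

(a) *If $X$ is resolvable, then $LX$ is the colimit of a sequence starting at $X$ with cones in $\bigcap_nB_n$. In particular, $LX\in\mathfrak S_{\mathcal M}(\mathcal S)$.*

(b) *$\mathcal K$ is thick, and $L:\mathcal K\to\mathfrak S_{\mathcal M}(\mathcal S)$ is a fully faithful triangle functor.*

*Proof.* (a) We use a trick familiar from [T]. If $C\oplus C'\in B_{n+1}$, then the cone $C\oplus C[1]$ of the endomorphism $0\oplus\mathrm{id}$ lies in $B_n$. Hence, for $C\in\mathcal B$, the object $C\oplus C[1]$ lies in the triangulated subcategory $\mathcal B_0=\bigcap B_n$.

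Let $(X_j)$ resolve $X$, with cones $C_j$. Put $D_1=0$ and $D_{j+1}=(C_j\oplus D_j[1])[1]\in\mathcal B$. The sequence $(X_j\oplus D_j)$, with zero maps on the $D_j$, has the same colimit. Its cones are $D_{j+1}[-1]\oplus D_{j+1}\in\mathcal B_0$.

(b) Let $f:LX\to LY$ with $X,Y$ resolvable, and choose sequences $(X_j)$, $(Y_j)$ as in (a). After passing to a subsequence of $(Y_j)$, the map $f$ is the colimit of a morphism of sequences. The $3\times3$ lemma extends this to a sequence of distinguished triangles
$$X_j\to Y_j\to V_j\to X_j[1]$$
in which $(V_j)$ also has cones in $\mathcal B_0$. If $LX$ and $LY$ vanish on $B_n$, the colimit of $(V_j)$ vanishes on $B_{n+1}$. Thus $V_1$ is resolvable. The colimit triangle is distinguished in the completion, and by Lemma 2.1(a) it is the image under $L$ of the first triangle. So $\mathcal K$ is triangulated and $L$ is exact.

Finally, suppose that $X\oplus X'$ is isomorphic in $\mathcal S/\mathcal B$ to a resolvable object $V$. Let $\mathcal C\subseteq\mathcal B$ be the thick subcategory generated by the cones of a sequence resolving $V$ and the two cones of a fraction giving this isomorphism. Then $L_{\mathcal C}X$ is a summand of $L_{\mathcal C}V$, which vanishes on some $B_n$ by Lemma 2.1(a). By Lemma 2.1(b), $X$ is resolvable. ∎

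In each setting it remains to prove that $L:\mathcal K\to\mathfrak S_{\mathcal M}(\mathcal S)$ is essentially surjective, and to identify $\mathcal K$. Corollary C then follows. For part (3), note that $\mathcal B$, $Z_n$ and $\mathcal W_n$ depend only on $(\widehat B_n)$.

## 3. Regular rings

Let $R$ be regular of dimension $d<\infty$. It has global dimension $d$, and $\mathcal S$ is the category of compact objects of $D(R)$. The colimit of a sequence in $\mathcal S$ is therefore $\operatorname{Hom}(-,E)|_{\mathcal S}$, where $E$ is its homotopy colimit. All tensor products are derived.

For $E\in D(R)$, put $E(\mathfrak p)=E\otimes k(\mathfrak p)$. This is a direct sum of shifts of $k(\mathfrak p)$. Put
$$\operatorname{supp}E=\{\mathfrak p:E(\mathfrak p)\neq0\},\qquad\operatorname{Supp}E=\{\mathfrak p:E_{\mathfrak p}\ne0\}.$$
We use three standard facts.

**(F1)** If $\operatorname{supp}E=\emptyset$, then $E=0$ [N1, §2]. By localisation, $\operatorname{Supp}E$ lies in the closure of $\operatorname{supp}E$.

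**(F2)** For $C\in\mathcal S$, we have $\operatorname{supp}C=\operatorname{Supp}C$. The set $\{\mathfrak p:H^i(C(\mathfrak p))\ne0\}$ is closed and contains $\operatorname{Supp}H^i(C)$. This follows from semicontinuity and minimal free resolutions.

**(F3)** For $C\in\mathcal S$, we have $\operatorname{RHom}(C,E)=0$ if and only if $\operatorname{Supp}C\cap\operatorname{supp}E=\emptyset$. This is (F1) applied to $C^\vee\otimes E$.

The point of the next lemma is that the number of shifts does not depend on $C$.

**Lemma 3.1.** *Let $\mathcal E\subseteq\mathcal S$ be closed under extensions and summands and contain $C,C[1],\dots,C[d]$. If $H^0(C(\mathfrak p))\ne0$, then $R/\mathfrak p\in\mathcal E$.*

*Proof.* By (F2) and noetherian induction, we may assume that $R/\mathfrak q\in\mathcal E$ for all $\mathfrak q\supsetneq\mathfrak p$. Represent $C$ by a bounded complex of finitely generated projectives, and put $P=C/\mathfrak pC$. Since $R/\mathfrak p$ has projective dimension at most $d$, we have $P\in\mathcal E$.

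There are chain maps $k(\mathfrak p)\to P_{\mathfrak p}\to k(\mathfrak p)$ whose composite is the identity. The terms of $P$ are finitely generated and torsion-free over $R/\mathfrak p$. Clearing denominators therefore gives chain maps $a:R/\mathfrak p\to P$ and $b:P\to R/\mathfrak p$ such that $ba$ is multiplication by some $f\notin\mathfrak p$.

The complex $\operatorname{cone}(ba)$ is the pushout of $P\hookrightarrow\operatorname{cone}(a)$ along $b$. So there is an exact sequence of complexes
$$0\to P\to R/\mathfrak p\oplus\operatorname{cone}(a)\to\operatorname{cone}(ba)\to0 .$$
The last term is quasi-isomorphic to $R/(\mathfrak p,f)$, which is filtered by modules $R/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$. Hence the middle term lies in $\mathcal E$, and so does $R/\mathfrak p$. ∎

By Lemma 3.1 and (F2), every finitely generated module supported in $Z_{n+d}$ lies in $\widehat B_n$. By the definition of $Z_n$,
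$$\operatorname{Supp}H^i(C)\subseteq Z_n\qquad\text{for }C\in\widehat B_{n+|i|}.\tag{1}$$
Together these give $\mathcal B=\mathcal S_Z$.

**Lemma 3.2.** *If $H^i(E(\mathfrak p))=0$ for all $\mathfrak p$ and all $|i|>a$, then $H^i(E)=0$ for $|i|>a+d$.*

*Proof.* We show by induction on $e$ that $H^i(E\otimes M)=0$ for $|i|>a+e$ whenever $M$ is finitely generated of dimension at most $e$. We may take $M=R/\mathfrak p$. For $f\notin\mathfrak p$, the module $R/(\mathfrak p,f)$ is zero or has dimension less than $e$. So $f$ acts bijectively on $H^i(E\otimes R/\mathfrak p)$ for $|i|>a+e$. This module therefore equals its localisation $H^i(E(\mathfrak p))=0$. ∎

### Proof of Theorem A

The set $Z^+$ is specialisation closed and contains $Z$. A closed set $Y$ has finitely many irreducible components. Hence $Y\subseteq Z^+$ if and only if $Y\cap Z_n=Y\cap Z$ for $n\gg0$ and this set is a countable union of closed sets.

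**Step 1: every $X\in\mathcal S_{Z^+}$ is resolvable.** Put $Y=\operatorname{Supp}X$, and write
$$Y\cap Z_N=Y\cap Z=\bigcup_{t\ge1}V(I_t).$$
Apply Lemma 2.1(b) to $X$ and the thick subcategory generated by the $R/I_t$, which lies in $\mathcal B$. Let $E_X$ be the homotopy colimit of the resulting sequence.

For $\mathfrak p\in Y\cap Z$, (F3) gives $E_X(\mathfrak p)=0$. For all other $\mathfrak p$, the map $X(\mathfrak p)\to E_X(\mathfrak p)$ is an isomorphism. Thus $\operatorname{supp}E_X=Y\setminus Z_N$, and by Lemma 3.2 the cohomology of $E_X$ lies in some interval $[-b,b]$.

Let $C\in B_{N+b+d}$. The group $\operatorname{Hom}(H^i(C)[-i],E_X)$ vanishes for $|i|\le b+d$ by (1) and (F3). It vanishes for $|i|>b+d$ because $R$ has global dimension $d$. Hence $\operatorname{Hom}(C,E_X)=0$, as required.

For the remaining steps, let $E$ be the homotopy colimit of a Cauchy sequence $(E_j)$ with cones $C_j$, and suppose that $\operatorname{Hom}(B_s,E)=0$. We show that $E\cong E_X$ for some $X\in\mathcal S_{Z^+}$.

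**Step 2: $E$ is bounded, and $\operatorname{supp}E\cap Z_N=\emptyset$ for some $N$.** Let $C\in B_{s+d}$. Then $\operatorname{Hom}(C,E[i])=0$ for $0\le i\le d$, so $\operatorname{Hom}(C,E\otimes R/\mathfrak p)=0$. Localising gives $\operatorname{Hom}(C,E(\mathfrak p))=0$.

Choose $j_0$ with $C_j\in B_{s+d+1}$ for $j\ge j_0$. Represent $E_{j_0}$ by a complex of projectives in degrees $[-a,a]$.

Suppose that $H^i(E(\mathfrak p))\neq0$. Then $k(\mathfrak p)[-i]$ is a summand of $E(\mathfrak p)$. Since $\operatorname{Hom}(C,k(\mathfrak p)[-i])$ is dual to $H^i(C(\mathfrak p))$, we get
$$H^i(C(\mathfrak p))=0\qquad\text{for all }C\in B_{s+d}.\tag{2}$$
Applying (2) to $C_j$ and $C_j[-1]$ for $j\ge j_0$ gives $H^i(E_{j_0}(\mathfrak p))\cong H^i(E(\mathfrak p))\ne0$. Hence $|i|\le a$.

Put $N=s+d+a$. For $C\in B_N$, applying (2) to $C[-i]$ gives $H^0(C(\mathfrak p))=0$. So $\mathfrak p\notin Z_N$ by (F2). Finally, by Lemma 3.2 the cohomology of $E$ lies in $[-b,b]$, where $b=a+d$.

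**Step 3: the closure $Y$ of $\operatorname{supp}E$ satisfies $Y\cap Z_N=Y\cap Z$.** Fix $n\ge N$, and choose $j$ with $C_m\in B_{n+b+1}$ for all $m\ge j$. By (1), the map $H^i(E_j)_{\mathfrak p}\to H^i(E)_{\mathfrak p}$ is bijective for $|i|\le b$ and $\mathfrak p\notin Z_n$.

Put $T_n=\tau^{\ge-b}\tau^{\le b}E_j\in\mathcal S$. The map $\tau^{\le b}E_j\to E$ factors through a map $T_n\to E$, which is an isomorphism at every prime outside $Z_n$. Using Step 2, we obtain
$$\operatorname{supp}E\subseteq Y\setminus Z_n\subseteq\operatorname{Supp}T_n\setminus Z_n=\operatorname{supp}E .$$
The middle inclusion holds because $\operatorname{Supp}T_n$ is closed and contains $\operatorname{supp}E$. So $Y\cap Z_n=Y\setminus\operatorname{supp}E$ is independent of $n\ge N$.

**Step 4: construction of $X$.** Let $T=T_N$. The generic point of each component of $\operatorname{Supp}T$ lies in $Y$ or in $Z_N$. So $\operatorname{Supp}T=Y\cup V(J)$ for an ideal $J$ with $V(J)\subseteq Z_N$.

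Represent $T$ by a bounded complex of finitely generated modules supported in $\operatorname{Supp}T$. For instance, take a finitely generated quasi-isomorphic subcomplex of its minimal injective resolution. Let $T'$ be the subcomplex of $J$-power torsion elements, and put $X=T/T'$. The terms of $X$ have no associated primes in $V(J)$, so they are supported in $Y$.

By (F3), $T\to E$ factors through a map $u:X\to E$. This map is an isomorphism outside $Z_N$, which gives $\operatorname{Supp}X=Y$. It is also an isomorphism outside $Y$, where both sides vanish by (F1). For $\mathfrak p\in Y\cap Z_N$ we have $X(\mathfrak p)\ne0=E(\mathfrak p)$. Therefore
$$\operatorname{Supp}\operatorname{cone}(u)=Y\cap Z_N=Y\cap Z.$$
The cohomology of this cone is countably generated, so its support is a countable union of closed sets. Thus $X\in\mathcal S_{Z^+}$.

Since $\operatorname{Hom}(\mathcal B,E)=0$, the map $u$ extends along the sequence of Step 1 to a map $E_X\to E$. This is an isomorphism on every fibre, hence an isomorphism by (F1).

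The completion therefore consists exactly of the functors isomorphic to $LX$ with $X\in\mathcal S_{Z^+}$. Proposition 2.2 finishes the proof. ∎

## 4. Hereditary categories

Assume (H). The functor $\operatorname{Ext}$ is right exact in each variable. Every object of $\mathcal S=D^b(\mathcal H)$ is the direct sum of its shifted cohomology objects.

### 4.1. From metrics to wide subcategories

For module categories, the following lemma is stated in [M2, §4]. We prove it using lifting arguments of the kind found in [HR, IT].

**Lemma 4.1.** $\mathcal W_{n+2}\subseteq\widehat B_n$.

*Proof.* Write $\operatorname{Cok}\mathcal C$ and $\operatorname{Ker}\mathcal C$ for the classes of cokernels and kernels of maps between objects of $\mathcal C$. Put $\mathcal C=\mathcal H\cap\widehat B_{n+2}$ and $\mathcal D=\operatorname{Cok}\mathcal C$. Since $\operatorname{cone}f\cong\operatorname{coker}f\oplus(\ker f)[1]$, we have $\mathcal D\subseteq\widehat B_{n+1}$ and $\mathcal C\subseteq\operatorname{Ker}\mathcal D\subseteq\widehat B_n$. It suffices to prove that $\operatorname{Ker}\mathcal D$ is wide.

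Suppose we are given an exact sequence $0\to Q'\to Q\to Q''\to0$ and epimorphisms $N'\to Q'$ and $N''\to Q''$. Then there is an exact sequence $0\to N'\to N\to N''\to0$ mapping onto it. Indeed, pull back to $N''$ and lift along the surjection $\operatorname{Ext}(N'',N')\to\operatorname{Ext}(N'',Q')$. Applying this construction twice, the second time to the sequence of kernels, shows that $\mathcal D$ is extension-closed.

Next, let $f:Q'\to Q$ be a map in $\mathcal D$. Write $Q=\operatorname{coker}(M\to N)$ and choose an epimorphism $N'\to Q'$, with $M,N,N'\in\mathcal C$. Then $\operatorname{coker}f=\operatorname{coker}(N\times_QN'\to N)$. By the same construction, $N\times_QN'$ is a quotient of an extension of $N'$ by $M$. Thus $\mathcal D$ is closed under cokernels, and hence under summands.

These arguments used only that $\mathcal C$ is extension-closed. Their duals show that $\operatorname{Ker}\mathcal D$ is closed under extensions and kernels.

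It remains to treat the cokernel of a map $f:K\to K'$, where $K=\ker(N\to M)$ and $K'=\ker(N'\to M')$ with $M,N,M',N'\in\mathcal D$. Put $I=N/K\subseteq M$. Lifting the class of $N$ along $\operatorname{Ext}(M,K)\twoheadrightarrow\operatorname{Ext}(I,K)$ gives an object $P$ and an exact sequence
$$0\to N\to I\oplus P\to M\to0.$$
So $I\in\mathcal D$. The pushout $P'=N\amalg_KN'$ is an extension of $I$ by $N'$, so $P'\in\mathcal D$. Hence $N'/f(K)=\operatorname{coker}(N\to P')\in\mathcal D$. Finally, $\operatorname{coker}f=\ker(N'/f(K)\to M')$ lies in $\operatorname{Ker}\mathcal D$. ∎

Conversely, the definitions give
$$H^i(C)\in\mathcal W_n\qquad\text{for }C\in\widehat B_{n+|i|}.\tag{3}$$
Hence $\mathcal B$ consists of the complexes with cohomology in $\mathcal W$.

### 4.2. Numerical rigidity

Fix a wide subcategory $\mathcal V$. Simplicity, length and composition factors refer to the abelian category $\mathcal V$. Call $X\in\mathcal H$ *$\mathcal V$-free* if $\operatorname{Hom}(\mathcal V,X)=0$. For such $X$, the functor $\operatorname{Ext}(-,X)$ is exact on $\mathcal V$ and has dimension $-\langle-,X\rangle$ there.

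**Lemma 4.2.** *If $X\subseteq X'$, the object $X'$ is $\mathcal V$-free, and $X'/X\in\mathcal V$, then $X'/X$ has finite length.*

*Proof.* Suppose not. Since $X'$ is noetherian, we may enlarge $X$ so that $Y=X'/X\in\mathcal V$ has infinite length but all its proper quotients in $\mathcal V$ have finite length. Then $Y$ has no simple subobject.

By noetherianity there is a chain $Y=Y_0\supset Y_1\supset\cdots$ in $\mathcal V$ with $S_i=Y_{i-1}/Y_i$ simple. We have $\operatorname{Hom}(S_i,Y_j)=0$ for all $i,j$. In particular, the extension $Y_{i-1}$ of $S_i$ by $Y_i$ does not split. Thus
$$\langle S_i,Y_j\rangle\le0,\qquad\langle S_i,Y_i\rangle<0 .$$
For fixed $j$, the integers $\langle Y_i,Y_j\rangle$ are therefore nondecreasing in $i$. They are also bounded:
$$\langle Y_i,Y_j\rangle\le\dim\operatorname{Hom}(Y_i,Y)\le\dim\operatorname{Ext}(Y_i,X)\le\dim\operatorname{Ext}(Y,X).$$
So for each $j$ we have $\langle S_i,Y_j\rangle=0$ for $i\gg0$. Finitely many of the functions $\langle-,Y_j\rangle$ span all of them. Hence for large $i$ we have $\langle S_i,Y_j\rangle=0$ for every $j$. Taking $j=i$ gives a contradiction. ∎

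The category $\operatorname{Ind}\mathcal H$ is a locally noetherian Grothendieck category, and its noetherian objects are those of $\mathcal H$ [G, Ch. II]. Extend the functors $X\mapsto\operatorname{Ext}(Y,X)$, for $Y\in\mathcal H$, and $X\mapsto h(X)=\operatorname{Hom}_{\mathcal S}(-,X)$ to $\operatorname{Ind}\mathcal H$ by filtered colimits. Call $E\in\operatorname{Ind}\mathcal H$ *$\mathcal V$-local* if $\operatorname{Hom}(\mathcal V,E)=0=\operatorname{Ext}(\mathcal V,E)$. Define
$$\mathcal X_{\mathcal V}(E)=\{X\subseteq E\text{ noetherian}:E/X\text{ is a directed union of subobjects in }\mathcal V\}.$$
If this set is nonempty, every noetherian subobject of $E$ is contained in one of its members. Moreover, for $X\in\mathcal X_{\mathcal V}(E)$ and noetherian $X'$ with $X\subseteq X'\subseteq E$,
$$X'\in\mathcal X_{\mathcal V}(E)\iff X'/X\in\mathcal V.\tag{4}$$
The implication from right to left is closure under cokernels. For the converse, choose $X'\subseteq X''\subseteq X'''\subseteq E$ with $X''/X$ and $X'''/X'$ in $\mathcal V$. Then $X'/X=\ker(X''/X\to X'''/X')$.

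**Proposition 4.3.** *Let $\mathcal V'\subseteq\mathcal V$ be wide, and let $E$ be $\mathcal V$-local. Put $\mathcal X'=\mathcal X_{\mathcal V'}(E)$ and $\mathcal X=\mathcal X_{\mathcal V}(E)$, so that $\mathcal X'\subseteq\mathcal X$. If $\mathcal X'\neq\emptyset$ and*
$$\operatorname{span}_{\mathbb Q}\{\langle-,X\rangle:X\in\mathcal X'\}=\operatorname{span}_{\mathbb Q}\{\langle-,X\rangle:X\in\mathcal X\},$$
*then $\mathcal X'=\mathcal X$.*

*Proof.* Let $\mathcal U\subseteq\mathcal V$ be the Serre subcategory of finite length objects each of whose composition factors $S$ satisfies $\operatorname{Ext}(S,X)\ne0$ for some $X\in\mathcal X$.

The category $\mathcal U$ contains $X'/X$ whenever $X\subseteq X'$ are in $\mathcal X$. Indeed, this quotient has finite length by Lemma 4.2. By (4), each composition factor has the form $P'/P$ with $P,P'\in\mathcal X$. The extension $P'$ of $P'/P$ by $P$ does not split, because $P'$ is $\mathcal V$-free. It therefore suffices to prove that $\mathcal U\subseteq\mathcal V'$.

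Choose $X_1,\dots,X_t\in\mathcal X'$ whose functions span the space in the statement. If $0\ne K\in\mathcal U$, exactness of $\operatorname{Ext}(-,X)$ gives $\langle K,X\rangle\ne0$ for some $X\in\mathcal X$. Hence
$$K\in\mathcal U\ \text{ and }\ \operatorname{Ext}(K,X_a)=0\text{ for all }a\quad\Longrightarrow\quad K=0.\tag{5}$$

Let $Y\in\mathcal U$. Since $\operatorname{Ext}(Y,E)=0$, there is $X'\in\mathcal X'$ containing all $X_a$ such that all the maps $\operatorname{Ext}(Y,X_a)\to\operatorname{Ext}(Y,X')$ vanish. So the connecting maps $\operatorname{Hom}(Y,X'/X_a)\to\operatorname{Ext}(Y,X_a)$ are surjective. Let
$$\varphi:Y\longrightarrow Y'=\bigoplus_a(X'/X_a)^{m_a}$$
have as its components bases of the spaces $\operatorname{Hom}(Y,X'/X_a)$. Then $Y'\in\mathcal U\cap\mathcal V'$ and $K=\ker\varphi\in\mathcal U$.

By naturality of the connecting maps, the restriction $\operatorname{Ext}(Y,X_a)\to\operatorname{Ext}(K,X_a)$ is zero. It is also surjective. So $K=0$ by (5).

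Thus every object of $\mathcal U$ embeds in an object of $\mathcal U\cap\mathcal V'$. Applying this also to $Y'/Y\in\mathcal U$ exhibits $Y$ as the kernel of a map in $\mathcal V'$. Hence $Y\in\mathcal V'$. ∎

Part (b) of the next lemma is a form of the universal extension construction from perpendicular calculus; compare [GL].

**Lemma 4.4.**

(a) *Let $E$ be $\mathcal V$-local and $X\in\mathcal X_{\mathcal V}(E)$. Then $\Gamma_{\mathcal V}(X)$ is the set of composition factors of the objects $X'/X$ with $X\subseteq X'\in\mathcal X_{\mathcal V}(E)$.*

(b) *Let $X$ be $\mathcal V$-free with $\Gamma=\Gamma_{\mathcal V}(X)$ countable. There is a chain $X=X_1\subseteq X_2\subseteq\cdots$ in $\mathcal H$, with each $X_{j+1}/X_j$ zero or in $\Gamma$, whose union is $\mathcal V$-local.*

*Proof.* (a) A composition factor has the form $S=P'/P$ with $X\subseteq P\subset P'$ in $\mathcal X_{\mathcal V}(E)$. As above, $\operatorname{Ext}(S,P)\ne0$. So either $\operatorname{Ext}(S,X)\ne0$, or $\operatorname{Ext}(S,S')\ne0$ for a composition factor $S'$ of $P/X$. Induction on the length of $P/X$ gives $S\in\Gamma_{\mathcal V}(X)$.

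Conversely, let $S$ be simple with $\operatorname{Ext}(S,P)\ne0$ for some $X\subseteq P\in\mathcal X_{\mathcal V}(E)$. A nonzero class dies in a larger member $P'$. So $\operatorname{Hom}(S,P'/P)\ne0$, and $S$ is a composition factor. This applies if $\operatorname{Ext}(S,X)\ne0$. It also applies if $\operatorname{Ext}(S,S')\ne0$ for a composition factor $S'$, because $S'$ is a quotient of some such $P$. Induction along the chains defining $\Gamma_{\mathcal V}(X)$ proves (a).

(b) Consider an exact sequence $0\to X'\to P\to Y\to0$ with $X'$ $\mathcal V$-free and $Y\in\mathcal V$. We observe:

$(*)$ The image of any map $f:U\to P$ with $U\in\mathcal V$ lies in $\mathcal V$ and meets $X'$ trivially.

Indeed, $\ker(U\to Y)$ lies in $\mathcal V$ and maps into $X'$, so it equals $\ker f$. In particular, if $Y$ is simple and the sequence does not split, then $P$ is $\mathcal V$-free.

Construct the chain by visiting each $S\in\Gamma$ infinitely often. At each visit, take a basis of the current space $\operatorname{Ext}(S,X_j)$ and kill its elements one at a time. To kill a class whose image is still nonzero, pass to the middle term of the corresponding extension. If there is nothing to kill, repeat the current object.

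All $X_j$ are $\mathcal V$-free. Their union $E$ satisfies $\operatorname{Ext}(S,E)=0$ for $S\in\Gamma$. For simple $S\notin\Gamma$, the definition of $\Gamma$ gives $\operatorname{Ext}(S,X_j)=0$ for all $j$. Thus $\operatorname{Ext}(Y,E)=0$ for all $Y\in\mathcal V$ of finite length.

Now let $Y\in\mathcal V$ be arbitrary, and let $\xi\in\operatorname{Ext}(Y,X_j)$ have middle term $P$. Choose $T\subseteq P$ maximal among the subobjects lying in $\mathcal V$. By $(*)$, $T\cap X_j=0$, so $\xi$ is the pullback of
$$0\to X_j\to P/T\to Y/T\to0 .$$
By $(*)$ and the maximality of $T$, the object $P/T$ is $\mathcal V$-free. So $Y/T$ has finite length by Lemma 4.2, and $\xi$ dies in $\operatorname{Ext}(Y,E)$. ∎

### 4.3. Objects of the completion

**Lemma 4.5.** *Every $F\in\mathfrak S_{\mathcal M}(\mathcal S)$ is isomorphic to a finite direct sum $\bigoplus_ih(E^i)[-i]$, where each $E^i\in\operatorname{Ind}\mathcal H$ satisfies:*

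1. *$E^i$ is a countable union of noetherian subobjects;*
2. *$E^i$ is $\mathcal W_n$-local for $n\gg0$;*
3. *$\mathcal X_{\mathcal W_n}(E^i)\ne\emptyset$ for all $n$.*

*Proof.* Let $F$ be the colimit of a Cauchy sequence $(E_j)$, with $F(B_s)=0$. Put $E^i=\varinjlim_jH^i(E_j)$. Property 1 is clear.

For $Y\in\mathcal H$ and $C\in\mathcal S$, there is an exact sequence, natural in both variables,
$$0\to\operatorname{Ext}(Y,H^{i-1}C)\to\operatorname{Hom}(Y[-i],C)\to\operatorname{Hom}(Y,H^iC)\to0 .$$
Passing to the colimit gives
$$0\to\operatorname{Ext}(Y,E^{i-1})\to F(Y[-i])\to\operatorname{Hom}(Y,E^i)\to0.\tag{6}$$
By (6) and Lemma 4.1, $E^i$ is $\mathcal W_n$-local for $n\ge s+|i|+3$. This is property 2.

*The decomposition.* Write $E^i$ as an increasing union of noetherian subobjects $U_m$. The maps $\operatorname{Ext}(U_{m+1},E^{i-1})\to\operatorname{Ext}(U_m,E^{i-1})$ are surjective. So by (6), the inclusions $U_m\to E^i$ lift inductively to compatible elements of $F(U_m[-i])$. These define a map $\varphi_i:h(E^i)[-i]\to F$.

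The value of $\bigoplus_lh(E^l)[-l]$ at $Y[-i]$ is $\operatorname{Hom}(Y,E^i)\oplus\operatorname{Ext}(Y,E^{i-1})$. By naturality, $\varphi_i$ gives a section of the surjection in (6), and $\varphi_{i-1}$ gives the injection in (6). Every object of $\mathcal S$ is a finite sum of objects $Y[-i]$, so $F\cong\bigoplus_ih(E^i)[-i]$.

Each summand $F_i=h(E^i)[-i]$ is cohomological and vanishes on $B_s$. By Lemma 2.1(c), $\operatorname{Hom}(F,F_i)\cong F_i(E_{j_0})$, with $j_0$ independent of $i$. This group is zero for $|i|\gg0$, since $E_{j_0}$ is bounded. For these $i$ the projection $F\to F_i$ vanishes, so $F_i=0$.

*Property 3.* Fix $i$ and $n$. Choose $j$ such that $C_m=\operatorname{cone}(E_j\to E_m)$ lies in $B_{n+|i|}$ for all $m\ge j$. Choose maps $C_m\to C_{m+1}$ completing the given maps to morphisms of triangles. Taking cohomology and colimits gives an exact sequence
$$H^i(E_j)\to E^i\to G\to H^{i+1}(E_j),\qquad G=\varinjlim_mH^i(C_m).$$
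By (3), $H^i(C_m)\in\mathcal W_n$. By noetherianity, its image $G_m$ in $G$ is isomorphic to its image in $H^i(C_{m'})$ for $m'\gg m$. So $G$ is the increasing union of the subobjects $G_m\in\mathcal W_n$.

Since $H^{i+1}(E_j)$ is noetherian, some $G_m$ has the same image in it as $G$. Then $E^i\to G/G_m$ is surjective. Its kernel $X$ is an extension of a subobject of $G_m$ by a quotient of $H^i(E_j)$, so it is noetherian. Hence $X\in\mathcal X_{\mathcal W_n}(E^i)$. ∎

### Proof of Theorem B

Let $X$ be admissible, with $n$ as in the definition. Lemma 4.4(b), applied to $\mathcal V=\mathcal W_n$, gives a sequence starting at $X$ with cones in $\mathcal W\subseteq\mathcal B$. Its colimit is $h(E)$ for a $\mathcal W_n$-local object $E$. For $C\in B_{n+1}$, (3) gives
$$h(E)(C)\cong\operatorname{Hom}(H^0C,E)\oplus\operatorname{Ext}(H^1C,E)=0 .$$
So $X$ is resolvable.

Conversely, let $E$ be one of the objects $E^i$ of Lemma 4.5. The sets $\mathcal X_n=\mathcal X_{\mathcal W_n}(E)$ are nonempty and decreasing. By (H), the spaces $\operatorname{span}_{\mathbb Q}\{\langle-,X\rangle:X\in\mathcal X_n\}$ are eventually constant. Proposition 4.3 therefore gives $N$ such that $E$ is $\mathcal W_N$-local and $\mathcal X_n=\mathcal X_N$ for all $n\ge N$. By (4),
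$$P'/P\in\mathcal W\qquad\text{whenever }P\subseteq P'\text{ are in }\mathcal X_N.\tag{7}$$

Choose a chain $X=X_1\subseteq X_2\subseteq\cdots$ in $\mathcal X_N$ with union $E$. The object $X$ is $\mathcal W_N$-free. By Lemmas 4.2 and 4.4(a), $\Gamma_{\mathcal W_N}(X)$ consists of the composition factors in $\mathcal W_N$ of the finite length objects $X_j/X$. So it is countable. It lies in $\mathcal W$ by (4) and (7). Thus $X$ is admissible. Moreover, $h(E)\cong LX$ by (7) and Lemma 2.1(a).

The completion therefore consists exactly of the finite sums of shifts of functors $LX$ with $X$ admissible. Proposition 2.2 finishes the proof. ∎

## 5. Examples

### The earlier dichotomy

Let $R$ be a Dedekind domain. Every maximal ideal lies in $Z^+$. The zero ideal lies in $Z^+$ exactly when $(Z_n)$ is eventually constant and $Z$ is countable or equal to $\operatorname{Spec}R$. Theorem A thus gives either the whole quotient $\mathcal S/\mathcal B$, or the torsion complexes supported away from $Z$. These are the two cases in [M2].

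By Corollary C(3), all the classifications in [M2, M3] also apply to non-additive metrics, after replacing $B_n$ by $\widehat B_n$.

In those classifications, a completion either consists of representable functors or is all of $L(\mathcal S/\mathcal B)$. The following completions are of neither kind.

**Example 5.1.** Let $R=\mathbb C[x,y]$ and $B_n=\mathcal S_{Z_n}$, where $Z_n$ consists of the origin and the points $(m,0)$ for integers $m\ge n$. Then $Z$ is the origin, and
$$Z^+=\operatorname{Spec}R\setminus\{(0),(y)\}.$$
The completion contains the non-representable functor $L(R/(x))$, given by the module $\mathbb C[y,y^{-1}]$. It does not contain $LR$.

**Example 5.2.** Let $S,T_1,T_2,\dots\in\mathcal H$ have endomorphism ring $k$ and no nonzero maps between distinct members. Let $X,X'$ receive no nonzero maps from any of them. Suppose that, for all $m$,

* $\operatorname{Ext}(T_m,S)=0=\operatorname{Ext}(T_m,X)$, and
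* $\operatorname{Ext}(S,S)$, $\operatorname{Ext}(S,X)$ and $\operatorname{Ext}(T_m,X')$ are nonzero.

The objects filtered by $S$ and the $T_m$ with $m\ge n$ form a wide subcategory $\mathcal W_n$ with exactly these simple objects [R]. Let $B_n$ be the corresponding thick subcategory. Then $\mathcal W$ consists of the objects filtered by $S$.

We have $\Gamma_{\mathcal W_n}(X)=\{S\}$, so $LX$ lies in the completion. In the chain of Lemma 4.4(b), each $X_j$ equals $X$ or has $S$ as a quotient, so $\operatorname{Ext}(S,X_j)\ne0$. The chain therefore does not stabilise, and $LX$ is not representable.

Applying Lemma 4.4(b) to $\mathcal W$ and $X'$ gives $LX'=h(E')$, where $E'/X'$ is a union of objects filtered by $S$. Hence $\operatorname{Ext}(T_m,X')$ injects into $LX'(T_m[-1])$. So $LX'$ vanishes on no $B_m$, and it is not in the completion.

This configuration occurs in each of the following categories over an algebraically closed field.

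* Take the wild quiver $1\rightrightarrows2\to3\leftarrow4\leftleftarrows5$. Let $S$ be indecomposable of dimension vector $(1,1,0,0,0)$. Let the $T_m$ be distinct indecomposables of dimension vector $(0,0,0,1,1)$. Let $X$ and $X'$ be the simple modules at $2$ and $4$.
* Take a smooth projective curve of genus $g\ge2$. Let $S=\mathcal O$, let $X$ be a nontrivial line bundle of degree $0$, and let $X'$ be a line bundle of degree $-g$. Let the $T_m$ be distinct line bundles of degree $1-g$ such that $T_m^{-1}$ and $T_m^{-1}\otimes X$ lie off the theta divisor.

### Limits of Corollary C

In each of the following examples $\mathcal B=0$, but the completion contains a non-representable functor. So Corollary C(2) fails.

**Singular rings.** This is Neeman's basic example [N2, N3]. Let $R$ be commutative noetherian and not regular, and let $\mathcal S=\operatorname{perf}R$. Let $B_n$ consist of the perfect complexes with cohomology in degrees $\le-n$. Take a finitely generated module $M$ of infinite projective dimension. The brutal truncations of a resolution of $M$ by finitely generated free modules form a Cauchy sequence. Its colimit $\operatorname{Hom}(-,M)$ vanishes on $B_1$ and is not representable.

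Consequently, *a commutative noetherian ring of finite Krull dimension is regular if and only if Corollary C(2) holds for every good metric on $\operatorname{perf}R$.*

**Global dimension two.** Let $\Lambda=k[x]/(x^2)$ and $A=\operatorname{End}_\Lambda(\Lambda\oplus k)$. Then $A$ has global dimension two, and $D^b(\operatorname{mod}A)\simeq K^b(\operatorname{add}(\Lambda\oplus k))$. Let $B_n$ consist of the objects isomorphic to bounded complexes of finitely generated free $\Lambda$-modules in degrees $\le-n$. The brutal truncations of the acyclic complex
$$\cdots\xrightarrow{x}\Lambda\xrightarrow{x}\Lambda\to k,$$
with $k$ in degree $0$, form a Cauchy sequence. Its colimit vanishes on $B_1$. It is nonzero on $k[i]$ for every $i\ge0$, so it is not representable.

**Euler form of infinite rank.** The finite dimensional representations of $1\leftarrow2\leftarrow3\leftarrow\cdots$ satisfy all of (H) except the rank condition. Let $B_n$ consist of the complexes with cohomology supported on the vertices $>n$. The interval modules $X_j$ on $[1,j]$ form a strictly increasing Cauchy sequence. For the simple module $S_i$ with $2\le i\le j$, we have $\operatorname{Hom}(S_i,X_j)=0=\operatorname{Ext}(S_i,X_j)$. So the colimit vanishes on $B_1$, and it is not representable.
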